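\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb G}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bU}{\mathbb U}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sv}{\mathsf v}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Finite Chevalley groups and Frobenius kernels]{An exact comparison of geometric invariants for finite Chevalley groups and Frobenius kernels}
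\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedlander and Pevtsova obtain local Jordan types and vector bundles for an infinitesimal group scheme from a universal $p$-nilpotent operator on its support variety. We show that finite groups have exactly one such operator which is natural for all homomorphisms, and we give a formula for it.

Our main theorem concerns a reductive group $\bG$ in pretty good characteristic. For every $q$ and every finite dimensional rational $\bG$-module $M$, the operator of $\bG(\bF_q)$ on $M$ is \emph{equal} to the operator of a high Frobenius kernel $\bG_{(r)}$, restricted to an explicit variety of Frobenius-periodic commuting nilpotent elements. Thus the cohomological spectrum of $\bG(\bF_q)$, and the support variety, local Jordan types and vector bundles of $M$, are all determined by $\bG_{(r)}$. We also answer Friedlander's two questions about the dependence of vector bundles on a choice of generators.
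\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. For an infinitesimal group scheme $G$ of height at most $r$, Suslin, Friedlander and Bendel \cite{SFB1}, \cite{SFB2} identify the space $\Spec H^\bullet(G,k)$ with the variety $V_r(G)$ of 1-parameter subgroups. Each point of $V_r(G)$ provides a $p$-nilpotent element of $kG$. These elements form the universal operator $\Theta_G$, from which Friedlander and Pevtsova \cite{FP} construct vector bundles.

For a finite group $\tau$, Quillen \cite{Q} identifies the space $\Spec H^\bullet(\tau,k)$ with $Y_\tau/\tau$. Here $Y_\tau$ is the union of the spaces $J_E/J_E^2$, where $E$ runs over the elementary abelian $p$-subgroups and $J_E\subset kE$ is the augmentation ideal. A point of $Y_\tau$ is only a coset of operators. Friedlander \cite{F3} therefore replaces $Y_\tau$ by the much larger variety $X_\tau=\bigcup J_E$, and obtains vector bundles on an open subset $\bU_\tau\subset\bP X_\tau$.

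A principal aim of \cite{F3} is to compare the restrictions of a rational module $M$ for a reductive group $\bG$ to a finite Chevalley group and to a Frobenius kernel. This problem goes back to a question of Parshall. Lin and Nakano \cite{LN} answered that question by an inequality of complexities, and further comparisons of projectivity, complexity and support appear in \cite{CLN}, \cite{F1}, \cite{D}, \cite{LNS}. For $\bG(\bF_p)$, and under hypotheses on the rank and degree of $M$, the comparison in \cite{F3} is an equality of classes in $K_0(\bU_\tau)$. We prove an equality of the operators themselves, for all $q$ and all $M$.

To do so, we attach in Section \ref{sec:cone} a cone $Z_G\subset k[G]^*$ of $p$-nilpotent elements to each affine group scheme $G$ of finite type. In Section \ref{sec:finite} we show that $Z_\tau\subset X_\tau$ maps homeomorphically onto $Y_\tau$. Thus every point of $Y_\tau$ does have a natural operator, and Theorem \ref{thm:unique} shows that there is no other natural choice. The operator is not linear in the point. For the Klein four group $\langle g,h\rangle$ it is
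\[
a(g-1)+b(h-1)+\sqrt{ab}\,(g-1)(h-1).
\]

Section \ref{sec:compare} contains our main results, Theorems \ref{thm:periodic} and \ref{thm:compare}. Let $\tau=\bG(\bF_q)$ with $q=p^e$, let $F$ be the Frobenius map, and assume that $p$ is pretty good for $\bG$; every prime is allowed for $GL_n$. We identify $Z_\tau$ with the set of sequences $(B_0,B_1,\ldots)$ in $\fg=\operatorname{Lie}(\bG)$ such that
\[
B_i^{[p]}=0,\qquad [B_i,B_j]=0,\qquad F(B_{i+e})=B_i .
\]
If $u\in Z_\tau$ corresponds to $(B_i)$, then for every $M$ and every $r\geq r(M)$ we have
\begin{equation}\label{eq:main}
u_M\ =\ \Theta_{\bG_{(r)},M}(B_0,\ldots,B_{r-1})\qquad\text{in }\operatorname{End}_k(M).
\end{equation}
The bound $r(M)$ is independent of $q$. It follows that the support variety, Jordan types and vector bundles of $M$ for $\tau$ are obtained from $\Theta_{\bG_{(r)},M}$ by restriction. In the other direction, for $M$ defined over a finite field, every local Jordan type for $\bG_{(r)}$ occurs for some $\bG(\bF_q)$ (Corollary \ref{cor:converse}). We also deduce a form of Parshall's conjecture for Jordan types (Corollary \ref{cor:parshall}). Our $r$ is in general larger than the one used in \cite{F3}, and we do not treat bad primes.

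In Section \ref{sec:generators} we return to the bundles obtained by choosing generators of an elementary abelian group, about which \cite{F3} poses two questions. Both have negative answers, although the cohomology of these bundles does not depend on the choice.

Several ingredients come from earlier work. The equation defining $Z_G$ is the addition law for Witt covectors (see \cite{Fo}) whose entries have $p$-th power zero. Truncations of the series in \eqref{eq:formula} already define the comparison maps of \cite{F1}, \cite{F3}, and finite commuting sequences of arbitrary length are used in \cite{F2}. For root subgroups, Drupieski \cite{D} expresses elements of the finite group algebra as infinite sums of distributions.

Throughout, varieties are identified with their sets of $k$-points, and modules are finite dimensional. For an affine group scheme $G$ of finite type, $kG$ denotes the algebra $k[G]^*$, and $u_M$ denotes the action of $u\in kG$ on a rational module $M$. Every $f\in k[G]$ is a matrix coefficient of some module, so $u$ is determined by the operators $u_M$.

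\section{$Z_G$ for an affine group scheme $G$}\label{sec:cone}

We begin with an observation about carries in base $p$, which is responsible for all of our finiteness statements.

\begin{lemma}\label{lem:carry}
Let $n_0,\ldots,n_m$ be non-negative integers with $n_m>0$ and $\sum n_ip^{-i}=1$. Then $\sum n_i\geq m(p-1)+1$. If $m>0$, then $p$ divides $n_m$.
\end{lemma}

\begin{proof}
Multiplying by $p^m$ gives the second assertion. For $m>0$, delete $n_m$ and add $n_m/p$ to $n_{m-1}$. This lowers $\sum n_i$ by at least $p-1$, so the first assertion follows by induction.
\end{proof}

The Verschiebung $\sv:kG\to kG$ is given by $(\sv u)(f)=u(f^p)^{1/p}$. It is a ring homomorphism, it commutes with homomorphisms of group schemes, and $\sv(cu)=c^{1/p}\sv u$ for $c\in k$. For a finite group, $\sv(\sum c_gg)=\sum c_g^{1/p}g$. We write $u_i=\sv^iu$. If $a\in\bZ[1/p]\cap[0,1]$ has the finite expansion $\sum_{i\geq0}a_ip^{-i}$ with $0\leq a_i<p$, we set
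\[
u^{[a]}=\prod_i u_i^{a_i}/a_i!\,.
\]
In particular, $u^{[0]}=1$ and $u^{[1]}=u$.

\begin{defn}\label{def:Z}
Let $Z_G$ be the set of $u\in kG$ such that $u^p=0$, the $u_i$ commute with one another, and
\begin{equation}\label{eq:leibniz}
u(fh)=\sum_{a+b=1}u^{[a]}(f)\,u^{[b]}(h)\qquad\text{for all }f,h\in k[G].
\end{equation}
\end{defn}

The sum is finite. Indeed, let $f,h$ be matrix coefficients of a module of dimension $n$. The $u_i$ act on it as commuting nilpotent operators, so any product of $n$ of them acts as zero. By Lemma \ref{lem:carry}, only $a,b\in p^{-2n}\bZ$ contribute. This range does not depend on $u$. In terms of modules, \eqref{eq:leibniz} says that $u_{M\otimes N}=\sum u^{[a]}_M\otimes u^{[b]}_N$.

\begin{prop}\label{prop:formal}
The set $Z_G$ is stable under $\sv$ and under multiplication by scalars. Moreover:
\begin{enumerate}
\item Any homomorphism $G\to H$ maps $Z_G$ to $Z_H$. If $H\subset G$ is a closed subgroup scheme, then $Z_H=Z_G\cap kH$.
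\item If $F$ is an endomorphism of $G$ with fixed subgroup scheme $G^F$, then $Z_{G^F}=\{u\in Z_G: F_*u=u\}$.
\item If $G$ is finite, then $Z_G$ is Zariski closed in $kG$.
\end{enumerate}
\end{prop}

\begin{proof}
For stability under $\sv$, apply \eqref{eq:leibniz} to $f^p,h^p$ and take $p$-th roots. For scalars, use $(cu)^{[a]}=c^au^{[a]}$. Assertion (1) is immediate from the definition.

The subalgebra $kG^F$ is the annihilator of the ideal generated by the functions $F^*h-h$, so its elements are fixed by $F_*$. Conversely, if $u\in Z_G$ is fixed by $F_*$, then so is each $u^{[b]}$. Now \eqref{eq:leibniz} gives $u(f\cdot(F^*h-h))=0$. This proves (2).

If $G$ is finite, the coordinates of $u_i$ are $p^i$-th roots of linear forms in $u$. Restrict the sum in \eqref{eq:leibniz} to the range found above, with $n=\dim kG$. Each defining equation then involves finitely many $u_i$, and it becomes polynomial after being raised to a power of $p$. This proves (3).
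\end{proof}

We next construct elements of $Z_G$. Let $\psi=(\psi_0,\psi_1,\ldots)$ be a sequence of pairwise commuting homomorphisms $\bG_a\to G$, and let $S\psi=(\psi_1,\psi_2,\ldots)$ be its shift. Define $\theta_m(\psi)\in kG$ by
\begin{equation}\label{eq:theta}
\theta_m(\psi)(f)=\text{the coefficient of }T\text{ in }f\Big(\prod_{i<m}\psi_i(T^{1/p^i})\Big).
\end{equation}
We say that $f$ has $\psi$-degree at most $d$ if the polynomial $f(\prod_{i<m}\psi_i(t_i))$ has total degree at most $d$ for every $m$. We call $\psi$ \emph{bounded} if every $f\in k[G]$ has finite $\psi$-degree.

\begin{prop}\label{prop:limit}
Let $\psi$ be as above.
\begin{enumerate}
\item For $m\geq1$, we have $\theta_m(\psi)\in Z_G$ and $\sv\theta_m(\psi)=\theta_{m-1}(S\psi)$.
\item If $f$ has $\psi$-degree at most $d$, then $\theta_m(\psi)(f)$ is independent of $m$ for $m(p-1)\geq d$.
\item If $\psi$ is bounded, these eventual values define an element $\theta(\psi)\in Z_G$, and $\sv\theta(\psi)=\theta(S\psi)$.
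\end{enumerate}
\end{prop}

\begin{proof}
Let $\partial_n\in k\bG_a$ extract the coefficient of $t^n$, and put $w=\partial_{p^{m-1}}$. We have $\partial_n\partial_{n'}=\binom{n+n'}{n}\partial_{n+n'}$, $\sv\partial_{p^{i+1}}=\partial_{p^i}$ and $\sv\partial_1=0$. By Lucas' congruence, $w^p=0$, and $w^{[a]}$ equals $\partial_{ap^{m-1}}$ if $ap^{m-1}\in\bZ$ and $0$ otherwise. Thus \eqref{eq:leibniz} for $w$ is the rule for multiplying polynomials, and $w\in Z_{\bG_a}$. The element $\theta_m(\psi)$ is the image of $w$ under the homomorphism
\begin{equation}\label{eq:oneparam}
t\ \mapsto\ \prod_{i<m}\psi_i(t^{p^{m-1-i}}),
\end{equation}
so it lies in $Z_G$. Its Verschiebung extracts the coefficient of $T^{1/p}$ in \eqref{eq:theta}, to which $\psi_0(T)$ does not contribute. This proves (1).

A monomial $\prod t_i^{n_i}$ contributes to \eqref{eq:theta} exactly when $\sum n_ip^{-i}=1$. If it involves some $t_i$ with $i\geq m$, then its degree exceeds $m(p-1)$ by Lemma \ref{lem:carry}. This proves (2).

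If $\psi$ is bounded, so is $S\psi$, and the formula for $\sv\theta(\psi)$ follows from (1). Hence, for fixed $i$ and $M$, the elements $\sv^i\theta(\psi)$ and $\sv^i\theta_m(\psi)$ act identically on $M$ for large $m$. Each equation of Definition \ref{def:Z}, evaluated on given functions, involves a finite set of the $u_i$ which does not depend on $u$. These equations therefore pass from the $\theta_m(\psi)$ to $\theta(\psi)$.
\end{proof}

For vector groups this construction gives every element.

\begin{prop}\label{prop:vector}
Let $G=\bG_a^s$, with coordinates $x=(x_1,\ldots,x_s)$. Then $u\mapsto(u_i(x))_{i\geq0}$ is a bijection from $Z_G$ to the set of sequences in $k^s$. Its inverse sends $(c_i)$ to $\theta(\psi)$, where $\psi_i(t)=tc_i$.
\end{prop}

\begin{proof}
The sequence $\psi$ is bounded, and $\sv^i\theta(\psi)(x)=\theta(S^i\psi)(x)=c_i$. It remains to prove injectivity. If $u\in Z_G$, then $u_i(1)=0$ because $u_i$ is nilpotent. So the vectors $u_i(x)$ determine the action of every $u_i$ on the module $N$ spanned by $1,x_1,\ldots,x_s$. Applying \eqref{eq:leibniz} to all the $u_i$, we see inductively that they determine the action on every $N^{\otimes d}$. The matrix coefficients of these modules span $k[G]$.
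\end{proof}

\section{$Z_\tau$ for a finite group $\tau$}\label{sec:finite}

We recall the varieties of \cite{F3}. The variety $X_\tau$ is the union of the subspaces $J_E\subset k\tau$. The variety $Y_\tau$ is obtained by gluing the spaces $J_E/J_E^2=E\otimes_{\bF_p}k$ along inclusions of subgroups. The projection $p_\tau:X_\tau\to Y_\tau$ sends $\sum c_g(g-1)$ to $\sum g\otimes c_g$, and $\bU_\tau\subset\bP X_\tau$ is the locus where $p_\tau\neq0$. For a $k\tau$-module $M$, the map $\bP\Theta_{\tau,M}:\cO\otimes M\to\cO(1)\otimes M$ is given at the point $u$ by $u_M$.

We shall use repeatedly that a homogeneous morphism of cones is finite if its fibre over the vertex is a single point.

\begin{thm}\label{thm:section}
The cone $Z_\tau$ is the union of the $Z_E$ for $E\subset\tau$ elementary abelian. It is contained in $X_\tau$, and $p_\tau:Z_\tau\to Y_\tau$ is finite, bijective and $\tau$-equivariant. Consequently $\bP Z_\tau$ is a projective subvariety of $\bU_\tau$, and there is a homeomorphism $Z_\tau/\tau\to\Spec H^\bullet(\tau,k)$.
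\end{thm}

\begin{proof}
Let $u\in Z_\tau$. By \eqref{eq:leibniz}, the algebra generated by the $u_i$ is a sub-bialgebra of $k\tau$, so it equals $kE$ for a subgroup $E$. This algebra is commutative, and the $p$-th power of each of its elements is a scalar. Hence $E$ is elementary abelian. Since $u$ is nilpotent, $u\in J_E$.

Identify $E$ with the fixed subgroup $\bF_p^s$ of the $p$-th power map $F$ on $\bG_a^s$. For $u\in Z_{\bG_a^s}$ we have $(F_*u)_i(x_j)=u_i(x_j^p)=u_{i+1}(x_j)^p$. By Propositions \ref{prop:formal}(2) and \ref{prop:vector}, $Z_E$ corresponds to the sequences $c_i=(a_1^{1/p^i},\ldots,a_s^{1/p^i})$ with $a\in k^s$. Since $a=u(x)=p_E(u)$, the map $p_E:Z_E\to E\otimes k$ is bijective.

A point of $Y_\tau$ lies in $E\otimes k$ for a unique smallest $E$. Its preimage in $Z_E$ is also its unique preimage in $Z_{E'}$ for each $E'\supset E$. So $Z_\tau\to Y_\tau$ is bijective, and hence finite. The last assertion follows from Quillen's homeomorphism $Y_\tau/\tau\to\Spec H^\bullet(\tau,k)$ \cite{Q}.
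\end{proof}

\begin{ex}
Every function $f$ on $E=\bF_p^s$ is a polynomial of degree at most $s(p-1)$. By Proposition \ref{prop:limit}(2), the element $u\in Z_E$ above $a\in k^s$ is given by
\begin{equation}\label{eq:formula}
u(f)=\text{the coefficient of }T\text{ in }f\Big(\sum_{i\geq0}(a_1T)^{1/p^i},\ldots,\sum_{i\geq0}(a_sT)^{1/p^i}\Big),
\end{equation}
where the terms with $i\geq s$ may be omitted. For $E=\langle g\rangle$, this is $a$ times the truncated logarithm of $g$. For $p=s=2$, we find $u(x_1x_2)=\sqrt{a_1a_2}$, which gives the formula in the introduction.
\end{ex}

The following theorem shows that \eqref{eq:formula} is forced by naturality.

\begin{thm}\label{thm:unique}
Suppose that each elementary abelian $p$-group $E$ is given a closed cone $Z'_E\subset J_E$ which maps bijectively to $J_E/J_E^2$, and that each homomorphism $E\to E'$ maps $Z'_E$ into $Z'_{E'}$. Then $Z'_E=Z_E$ for all $E$.
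\end{thm}

\begin{proof}
Let $z(v)\in Z'_E$ be the point above $v\in E\otimes k$. For $E=\bF_p^d$, put $\Phi_d(a)=z(a)(x_1\cdots x_d)$. The map $Z'_E\to k^d$ is finite and bijective with normal target, so some $p^n$-th power of $\Phi_d$ is a polynomial. Also $\Phi_d$ is homogeneous of degree $1$. By naturality, for any $E$ and any linear forms $\lambda_1,\ldots,\lambda_d:E\to\bF_p$,
\[
z(v)(\lambda_1\cdots\lambda_d)=\Phi_d(\lambda_1(v),\ldots,\lambda_d(v)).
\]
Such products span the functions vanishing at the identity, and $z(v)(1)=0$. So it suffices to show that the hypotheses, which the $Z_E$ also satisfy, determine the $\Phi_d$.

The displayed formula shows that $\Phi_d$ is symmetric and additive in each variable. Hence
\[
\Phi_d(a)=\sum c(i_1,\ldots,i_d)\,a_1^{1/p^{i_1}}\cdots a_d^{1/p^{i_d}},
\]
where the sum is over tuples with $\sum_j p^{-i_j}=1$, the coefficients are symmetric, and $c(0)=1$. The identity $\lambda^p=\lambda$ of functions on $E$ gives
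\[
\Phi_{d+p-1}(a_1,\ldots,a_1,a_2,\ldots,a_d)=\Phi_d(a_1,a_2,\ldots,a_d).
\]
On the left, permute the first $p$ indices cyclically. The orbits of length $p$ contribute zero. Comparing the remaining terms gives
\[
c(\underbrace{i+1,\ldots,i+1}_{p},i_2,\ldots,i_d)=c(i,i_2,\ldots,i_d).
\]
In a tuple of length greater than one, the largest index occurs at least $p$ times by Lemma \ref{lem:carry}. Induction on the length shows that every coefficient equals $1$.
\end{proof}

\begin{remark}\label{rem:bundles}
On a reduced variety, a map of vector bundles of constant rank has locally free kernel, image and cokernel, and their formation commutes with pull-back. So if $M$ has constant $j$-rank, the bundles of \cite{F3} restrict to the kernel, image and cokernel of $(\bP\Theta_{\tau,M})^j$ on $\bP Z_\tau$. These are $\tau$-equivariant vector bundles on a projective variety homeomorphic to $\bP Y_\tau$, and they involve no choices.

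For arbitrary $M$, the support variety of $M$ is the image of the cone consisting of $0$ and those $u\in Z_\tau$ for which $M$ is not free over $k[u]/u^p$. This follows from Theorem \ref{thm:section} and the description of supports by rank varieties \cite{C}, \cite{AS}.
\end{remark}

\section{$Z_{\bG(\bF_q)}\ \to\ V_r(\bG)$}\label{sec:compare}

In this section we prove the identity \eqref{eq:main}, under the following assumption.

\begin{hypothesis}
The group $\bG$ is connected, reductive and defined over $\bF_q$, where $q=p^e$. The prime $p$ is pretty good for $\bG$: it is good, and there is no $p$-torsion in the character group modulo the roots or in the cocharacter group modulo the coroots.
\end{hypothesis}

This holds for $GL_n$ in every characteristic, and for semisimple groups in very good characteristic. We put $\tau=\bG(\bF_q)$ and $\cN_p(\fg)=\{B\in\fg:B^{[p]}=0\}$. We write $F$ both for the Frobenius endomorphism of $\bG$ and for the $q$-semilinear Frobenius map of $\fg$.

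\begin{thm}[Sobaje \cite{S1}, \cite{S2}; see \cite{SFB1} for $GL_n$]\label{thm:sobaje}
There is a canonical $\bG$-equivariant bijective morphism $\exp:\cN_p(\fg)\to\{g\in\bG:g^p=1\}$ with the following properties.
\begin{enumerate}
\item The map $t\mapsto\exp(tB)$ is a homomorphism with differential $B$.
\item $[B,B']=0$ if and only if $\exp(B)$ and $\exp(B')$ commute.
\item Every homomorphism $\bG_{a(r)}\to\bG$ has the form $t\mapsto\prod_{i<r}\exp(t^{p^{r-1-i}}B_i)$ for unique commuting $B_0,\ldots,B_{r-1}\in\cN_p(\fg)$.
\end{enumerate}
\end{thm}

Being canonical, $\exp$ is defined over $\bF_q$. Let $C_r$ be the variety of commuting $r$-tuples in $\cN_p(\fg)$, graded by giving $B_i$ the weight $p^{r-1-i}$. By (3) we have a bijective morphism $C_r\to V_r(\bG)$; our indexing is the reverse of that in \cite{SFB1}. Let $C_\infty$ be the set of all infinite commuting sequences in $\cN_p(\fg)$. We regard $C_r$ as a subset of $C_\infty$ by appending zeros.

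For $B\in C_\infty$, let $\theta_r(B)$ be the element \eqref{eq:theta} attached to $\psi_i(t)=\exp(tB_i)$. It is the image of $\partial_{p^{r-1}}$ under the homomorphism in (3). This image is, by definition \cite{FP}, the value of $\Theta_{\bG_{(r)}}$ at that homomorphism. Thus
\begin{equation}\label{eq:FP}
\theta_r(B)_M=\Theta_{\bG_{(r)},M}(B_0,\ldots,B_{r-1}).
\end{equation}

\begin{defn}
For a rational $\bG$-module $M$, let $d(M)$ be the largest total degree in $t_0,\ldots,t_{m-1}$ of $\prod_{i<m}\exp(t_iB_i)_M$, over all $m$ and all $B\in C_m$. Let $r(M)$ be the least $r\geq1$ with $r(p-1)\geq d(M)$.
\end{defn}

The number $d(M)$ is finite. The degree of $\exp(tB)_M$ is bounded independently of $B$ because $\exp$ is a morphism, and any product of $\dim M$ of the commuting nilpotent operators $\exp(t_iB_i)_M-1$ is zero. For example, $d(M)\leq d(n-1)$ if $M$ is a polynomial $GL_n$-module of degree $d$. By Proposition \ref{prop:limit}, every $B\in C_\infty$ determines $\theta(B)\in Z_\bG$, and
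\begin{equation}\label{eq:stable}
\theta(B)_M=\theta_r(B)_M\qquad\text{for }r\geq r(M).
\end{equation}

The next proposition recovers $B$ from $\theta(B)$. We apply elements of $k\bG$ to vector-valued functions coordinatewise.

\begin{prop}\label{prop:log}
There are a $\bG$-module $W\supset\cN_p(\fg)$ and a morphism $L:\bG\to W$, equivariant on the unipotent variety and with $L(1)=0$, such that
\[
(\sv^i\theta(B))(L)=B_i\qquad\text{for all }B\in C_\infty,\ i\geq0.
\]
\end{prop}

\begin{proof}
The simply connected cover of $[\bG,\bG]$ is \'etale over $[\bG,\bG]$, so it has the same unipotent variety and the same $\cN_p$ as $\bG$. For each of its simple factors $H$ we choose an equivariant morphism $L_H$ from $H$ to a module $W_H\supset\operatorname{Lie}(H)$, which vanishes at $1$ and whose differential at $1$ is the inclusion. If $H=SL_n$, take $g\mapsto g-1\in\mathfrak{gl}_n$. Otherwise $p$ is very good for $H$, so $H$ has a representation $\rho$ with nondegenerate trace form \cite[Theorem A]{G}. Following \cite{BR}, take the orthogonal projection of $\rho(g)-1$ to $W_H=\operatorname{Lie}(H)$. Put $W=\bigoplus W_H$. This is a module for the adjoint group, and its nonzero weights are roots. Restrict $(L_H)$ to the unipotent variety, and extend it in any way to a morphism $L$ on $\bG$.

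The morphism $P(B)=L(\prod_{i<m}\exp B_i)$ from $C_m$ to $W$ is equivariant. The $B_i$ may be scaled independently, so $P$ is a sum of equivariant components $P_n$ of multidegree $n=(n_0,\ldots,n_{m-1})$. We claim that $P_n=0$ if some $n_i\geq p$.

Fix $B\in C_m$ with $B_i\neq0$, and let $\lambda$ be a cocharacter associated to $B_i$. Then $\lambda(t)B_i=t^2B_i$. The centralizer of $B_i$ in $\bG$ is smooth \cite{H} and lies in the parabolic subgroup defined by $\lambda$ \cite[\S5]{J}, so the centralizer in $\fg$ has non-negative weights. Since $B_i^{[p]}=0$, all weights of $\lambda$ on $\fg$, and hence on $W$, are at most $2p-2$ \cite{Se}, \cite{Mc}. Now
\[
\lambda(t)P_n(B)=t^{2n_i}P_n(\lambda(t)B_0,\ldots,B_i,\ldots,\lambda(t)B_{m-1}),
\]
and the last factor is polynomial in $t$. So $P_n(B)$ involves only weights at least $2n_i\geq2p$, which proves the claim.

By Lemma \ref{lem:carry}, the only solution of $\sum n_ip^{-i}=1$ with all $n_i<p$ is $(1,0,\ldots,0)$. Hence $\theta(B)(L)$ is the coefficient of $t$ in $L(\exp tB_0)$, which is $B_0$. Finally, $\sv^i\theta(B)=\theta(S^iB)$.
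\end{proof}

We now determine which of the elements $\theta(B)$ lie in the finite dimensional subalgebra $k\tau\subset k\bG$, and we show that they exhaust $Z_\tau$.

\begin{thm}\label{thm:periodic}
The map $\theta$ is a $\tau$-equivariant bijection
\[
\{B\in C_\infty:\ F(B_{i+e})=B_i\text{ for all }i\}\ \stackrel{\sim}{\longrightarrow}\ Z_\tau .
\]
Its inverse sends $u=\sum c_gg$ to the sequence $B_i=\sum c_g^{1/p^i}L(g)$.
\end{thm}

\begin{proof}
The map $\theta:C_\infty\to Z_\bG$ is $\bG$-equivariant. By Proposition \ref{prop:log} it is injective, with the stated left inverse. Put $B'_i=F(B_{i+e})$. We have
\[
F\Big(\prod_{i<m}\exp(T^{1/p^i}B_i)\Big)=\prod_{i<m}\exp\big(T^{p^{e-i}}F(B_i)\big).
\]
The factors with $i<e$ are trivial modulo $T^p$, so they do not affect the coefficient of $T$. Thus $F_*\theta_m(B)=\theta_{m-e}(B')$ for $m\geq e$, and $F_*\theta(B)=\theta(B')$. Since $dF=0$, the fixed subgroup scheme of $F$ is the finite group $\tau$. By Proposition \ref{prop:formal}(2), $\theta(B)\in Z_\tau$ if and only if $B'=B$.

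It remains to show that each $u\in Z_\tau$ has the form $\theta(B)$. By Theorem \ref{thm:section}, $u\in Z_E$ for an elementary abelian $E\subset\tau$. Write a basis of $E$ as $\exp(X_1),\ldots,\exp(X_s)$. The $X_j$ commute, so $(t_j)\mapsto\prod\exp(t_jX_j)$ is a homomorphism $\bG_a^s\to\bG$ extending the inclusion of $E=\bF_p^s$. Pushing forward the description in Proposition \ref{prop:vector}, we obtain $u=\theta(\psi)$ for a bounded sequence $\psi$ of homomorphisms $\bG_a\to\bG$.

For each $m$, apply Theorem \ref{thm:sobaje}(3) to the restriction of \eqref{eq:oneparam} to $\bG_{a(m)}$. Since $\partial_{p^{m-1}}\in k\bG_{a(m)}$, we obtain $B^{(m)}\in C_m$ with
\[
\theta_m(\psi)=\theta_m(B^{(m)})=\theta(B^{(m)}).
\]
By Proposition \ref{prop:log}, $B^{(m)}_i=(\sv^i\theta_m(\psi))(L)$. For fixed $i$ and large $m$, this equals $u_i(L)$. Hence the elements $B_i=u_i(L)$ are $p$-nilpotent and commute, so they form a sequence $B\in C_\infty$. Let $M$ be any module and put $r=r(M)$. For large $m$, two applications of \eqref{eq:stable} give
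\[
u_M=\theta(B^{(m)})_M=\theta_r(B^{(m)})_M=\theta_r(B)_M=\theta(B)_M .
\]
Therefore $u=\theta(B)$.
\end{proof}

For $u=\theta(B)\in Z_\tau$, set $\ell_r(u)=(B_0,\ldots,B_{r-1})\in C_r$. For $r\geq e$, let $Y^{(r)}_\fg\subset C_r$ be the reduced closed subvariety defined by
\[
F(B_{i+e})=B_i\quad(i+e<r),\qquad [B_i,F^n(B_j)]=0\quad(i,j<r,\ n\geq0).
\]
It is homogeneous and $\tau$-stable.

\begin{thm}\label{thm:compare}
Let $r\geq e$, and let $M$ be a rational $\bG$-module.
\begin{enumerate}
\item The map $\ell_r:Z_\tau\to Y^{(r)}_\fg$ is a $\tau$-equivariant homeomorphism. In particular, $\Spec H^\bullet(\bG(\bF_q),k)$ is homeomorphic to $Y^{(e)}_\fg/\bG(\bF_q)$.
\item If $r\geq r(M)$, then $u_M=\Theta_{\bG_{(r)},M}(\ell_r(u))$ for every $u\in Z_\tau$. Thus the Jordan types of $M$ at $u$ and at $\ell_r(u)$ agree. The support variety of $M$ for $\tau$ is homeomorphic to $(Y^{(r)}_\fg\cap V_r(\bG)_M)/\tau$, where $V_r(\bG)_M$ is its support variety for $\bG_{(r)}$.
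\item For large $r$, the inverse of $\ell_r$ defines a $\tau$-equivariant morphism $\pi:\bP Y^{(r)}_\fg\to\bU_\tau$ with $\pi^*\cO(1)=\cO(p^{r-1})$, and
\[
\pi^*(\bP\Theta_{\tau,M})\ =\ \bP\Theta_{\bG_{(r)},M}\big|_{\bP Y^{(r)}_\fg}.
\]
If $M$ has constant $j$-rank for $\tau$, then the kernel, image and cokernel of the $j$-th power of the right side are $\tau$-equivariant vector bundles. They are the pull-backs along $\pi$ of the corresponding bundles of \cite{F3}.
\end{enumerate}
\end{thm}

\begin{proof}
A point of $C_r$ extends to a sequence as in Theorem \ref{thm:periodic} exactly when it lies in $Y^{(r)}_\fg$, and the extension is unique. So $\ell_r$ is an equivariant bijection.

Choose a rational module $N$ on which $k\tau$ acts faithfully; for instance, take a submodule of $k[\bG]$ which surjects onto the functions on $\tau$. If $r\geq r(N)$, then \eqref{eq:stable} identifies $\ell_r^{-1}$ with the map $B\mapsto\theta_r(B)_N$. This is a bijective morphism, homogeneous of degree $p^{r-1}$. It is therefore finite and a homeomorphism, and it defines $\pi$. The projections $Y^{(r+1)}_\fg\to Y^{(r)}_\fg$ are likewise bijective homogeneous morphisms, hence homeomorphisms. So $\ell_r$ is a homeomorphism for all $r\geq e$. With Theorem \ref{thm:section}, this proves (1).

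The identity in (2) follows from Theorem \ref{thm:periodic}, \eqref{eq:FP} and \eqref{eq:stable}. By \cite{SFB2}, the nonzero points of $V_r(\bG)_M$ are those at which the operator $\Theta_{\bG_{(r)},M}$ has a Jordan block of size less than $p$. The assertion about supports now follows from Remark \ref{rem:bundles}.

The two maps in (3) agree at every point by (2), so they are equal because $Y^{(r)}_\fg$ is reduced. The last assertion follows from Remark \ref{rem:bundles}.
\end{proof}

\begin{ex}
For $GL_n$ we may take $L(g)=g-1$, so that $B_0$ is the matrix by which $u$ acts on $k^n$. Thus, for every prime $p$, the spectrum of $H^\bullet(GL_n(\bF_p),k)$ is homeomorphic to
\[
\{B\in M_n(k):\ B^p=0,\ \ [B,F^i(B)]=0\text{ for all }i\}\,/\,GL_n(\bF_p).
\]
The comparison map of \cite{F3} uses the rule $\exp(X+Y)=\exp(X)\exp(Y)$ for commuting $X,Y$. This rule can fail when $p$ is less than the Coxeter number. For $p=2$ we have $\exp(X)=1+X$, and $XY$ can be nonzero in $\mathfrak{gl}_4$. Our proof does not use the rule.
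\end{ex}

Letting $q$ vary, we recover the Frobenius kernel from the finite groups.

\begin{cor}\label{cor:converse}
Let $M$ be a rational $\bG$-module, and let $e\geq r\geq r(M)$. The value of $\Theta_{\bG_{(r)},M}$ at any $\bF_q$-point of $C_r$ equals $u_M$ for some $u\in Z_{\bG(\bF_q)}$. If $M$ is defined over a finite field, then after a finite extension of $\bF_q$ the same Jordan types of $M$ occur on $Z_{\bG(\bF_q)}$ and on $V_r(\bG)$.
\end{cor}

\begin{proof}
Extend the given point by zeros to length $e$, and repeat it periodically. Theorem \ref{thm:periodic} and \eqref{eq:stable} give the first assertion. They also show that every $u_M$ is a value of $\Theta_{\bG_{(r)},M}$. If $M$ is defined over a finite field, so are the finitely many locally closed strata of $C_r$ given by Jordan type. Each nonempty stratum then has a point over a finite field.
\end{proof}

For $r=e$ and arbitrary $M$, we obtain an inequality in place of an equality. The case $j=p-1$ below implies that a module which is projective for $\bG_{(e)}$ is projective for $\bG(\bF_q)$. That statement is due to Lin and Nakano \cite{LN} for $e=1$, and in general to Drupieski \cite{D}, who also argues by passing to leading terms.

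\begin{cor}\label{cor:parshall}
For each nonzero $u\in Z_\tau$ there is a nonzero $B^\circ\in C_e$ such that
\[
\rk(u_M^j)\ \geq\ \rk\big(\Theta_{\bG_{(e)},M}(B^\circ)^j\big)
\]
for all rational $\bG$-modules $M$ and all $j$.
\end{cor}

\begin{proof}
Choose an $F$-stable maximal torus in an $F$-stable Borel subgroup with unipotent radical $U$, and let $\lambda$ be the sum of the positive coroots. Since $U(\bF_q)$ is a Sylow subgroup, we may assume that $u=\theta(B)$ lies in $kU(\bF_q)$. By equivariance, $L(U)$ involves only positive weights of $\lambda$. Hence so does each $B_i$.

Let $w_i$ be the least weight occurring in $B_i$, with $w_i=\infty$ if $B_i=0$. Then $w_{i+e}=w_i$, so $c=\min p^iw_i$ is attained only for $i<e$. Each $B_i(t)=t^{-c/p^i}\lambda(t)B_i$ is polynomial in $t^{1/p^i}$, and $B^\circ=B(0)$ is a nonzero point of $C_e$. For $t\neq0$ we have $\theta(B(t))=t^{-c}\lambda(t)u\lambda(t)^{-1}$. By \eqref{eq:stable}, $\theta(B(t))_M$ is polynomial in a $p$-power root of $t$. The assertion follows from the semicontinuity of rank.
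\end{proof}

\section{Dependence on generators for $\tau=E$}\label{sec:generators}

Let $E$ be elementary abelian of rank $s$, and write $J=J_E$. A basis $g_1,\ldots,g_s$ determines a linear section $\sigma:J/J^2\to J$ whose image is spanned by the $g_i-1$. We also write $\sigma$ for the resulting section $\bP Y_E\to\bU_E$. For modules of constant $j$-rank, Friedlander \cite{F3} asks:
\begin{enumerate}
\item[(a)] Are the pull-backs along $\sigma$ of the kernel, image and cokernel bundles independent of the basis?
\item[(b)] For a fixed $\sigma$, does the pull-back of the kernel bundle determine the kernel bundle on $\bU_E$?
\end{enumerate}
We first show that cohomology cannot detect the choice.

\begin{prop}
Let $M$ have constant $j$-rank, and let $\mathcal F$ be the kernel, image or cokernel of $(\bP\Theta_{E,M})^j$ on $\bU_E$. The numbers $\dim H^i(\bP Y_E,\sigma^*\mathcal F(n))$ do not depend on $\sigma$. In particular, \textup{(a)} has a positive answer for $s=2$.
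\end{prop}

\begin{proof}
Let $v_1,\ldots,v_s$ be a basis of $J/J^2$ with dual basis $X_1,\ldots,X_s$. Then $\sigma^*\mathcal F$ is the sheaf attached to the kernel, image or cokernel of the $j$-th power of $\vartheta_\sigma=\sum X_l\otimes\sigma(v_l)$ on $k[X]\otimes M$. For another section $\sigma'$, write $\sigma'(v_i)=\sum_l c_{il}\sigma(v_l)$, with $c_{il}\in kE$ congruent to $\delta_{il}$ modulo $J$.

The $kE$-algebra automorphism $X_l\mapsto\sum_ic_{il}X_i$ of $k[X]\otimes kE$ carries $\vartheta_\sigma$ to $\vartheta_{\sigma'}$. It fixes each $X_l^p$, since elements of $J$ have $p$-th power zero. Tensoring over $kE$ with $M$ gives a graded $k[X_1^p,\ldots,X_s^p]$-linear automorphism of $k[X]\otimes M$ which intertwines the two operators. It identifies the \v Cech complexes of all twists for the cover $\{X_l^p\neq0\}$. Finally, a bundle on $\bP^1$ is determined by the cohomology of its twists.
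\end{proof}

\begin{thm}
If $p\geq5$ and $s=3$, then both \textup{(a)} and \textup{(b)} have negative answers, already for $j=1$.
\end{thm}

\begin{proof}
Put $x_i=g_i-1$ and $A=kE/(J^4,\ x_1x_3-x_2^2)$, an algebra of dimension $16$. Let $u\in J\setminus J^2$. Then $kE/(J^4,u)\simeq k[y,z]/(y,z)^4$ has dimension $10$. The image of $x_1x_3-x_2^2$ has order exactly $2$, because this form has no linear factor, so it generates an ideal of dimension $3$. Thus $\dim A/uA=7$, and the same holds over any extension field. So $M=\operatorname{Hom}_k(A,k)$, with the transposed action, has constant rank. Let $\cK$ be its kernel bundle on $\bU_E$.

Let $\sigma$ and $\sigma'$ come from the bases $(g_1,g_2,g_3)$ and $(g_1g_3,\,g_2,\,g_3^{-1})$. Let $\Lambda\subset\bP Y_E$ be the line spanned by the classes of $x_1$ and $x_2$. The images of these classes under $\sigma$ and $\sigma'$ generate the ideals
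\[
I=(x_1,x_2),\qquad I'=(g_3x_1+g_3^{-1}x_3^2,\ x_2).
\]
Now $H^0(\Lambda,\sigma^*\cK)$ is the annihilator of $I$ in $M$, which is dual to $A/IA=k[x_3]/(x_3^4)$. Likewise $H^0(\Lambda,\sigma'^*\cK)$ is dual to $A/I'A=k[x_3]/(x_3^3)$. The dimensions are $4$ and $3$, which answers (a).

Let $M'$ be $M\oplus M$ with the action $x_i(m,m')=(0,x_im)$, and let $M''=M\oplus k^{16}$. Both have constant rank. Since $J^2M'=0$, their kernel bundles on $\bU_E$ are
\[
p_E^*\sigma^*\cK\oplus\cO^{16}\qquad\text{and}\qquad\cK\oplus\cO^{16}.
\]
These have isomorphic pull-backs along $\sigma$. Their pull-backs along $\sigma'$ have spaces of sections over $\Lambda$ of dimensions $20$ and $19$. This answers (b).
\end{proof}

\end{document}
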